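\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Sb}{\overline{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sym}{\R^{3\times3}_{\rm sym}}
\newcommand{\qq}{\boldsymbol{q}}

\title{A short existence proof for heat-conducting non-Newtonian flows\\ with Musielak--Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matejczyk and Wr\'oblewska-Kami\'nska on large-data weak solutions for incompressible, nonhomogeneous, heat-conducting fluids whose stress is monotone and has no prescribed upper growth. The approximation has one parameter. A relative energy identity for the approximate solutions gives the compactness of the velocity, its continuity in time and the sharp upper bound on the dissipation. The proof needs no integration by parts formula for the limit equation, no Div--Curl lemma, no Young measures and no biting lemma.\\
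{\bf Subclass:} 35Q35, 46E30, 76D03, 35D30
\end{abstract}

\section{Introduction and formulation of the problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $0<T<\infty$ and $Q=(0,T)\times\Omega$. We look for a density $\vr$, a velocity $u$ and a temperature $\theta$ which, together with a pressure $P$, solve
\begin{equation}\label{PP}
\begin{aligned}
\partial_t\vr+\Div(\vr u)=0,\qquad \Div u&=0&&\text{in }Q,\\
\partial_t(\vr u)+\Div(\vr u\otimes u)-\Div S(x,\vr,\theta,Du)+\nabla P&=\vr f&&\text{in }Q,\\
\partial_t(\vr\theta)+\Div(\vr\theta u)-\Div\qq&=S(x,\vr,\theta,Du):Du&&\text{in }Q,\\
u=0,\qquad \qq\cdot\boldsymbol n&=0&&\text{on }(0,T)\times\partial\Omega,\\
(\vr,u,\theta)|_{t=0}&=(\vr_0,u_0,\theta_0)&&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $Du=\frac12(\nabla u+\nabla^Tu)$ and $f$ is a body force. The initial density and temperature obey
\begin{equation}\label{data}
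\vr_0\in L^\infty(\Omega),\quad 0<\vr_*\le\vr_0\le\vr^*,\qquad \theta_0\in L^1(\Omega),\quad\theta_0\ge\theta_*>0 .
\end{equation}
The stress $S:\Omega\times(0,\infty)^2\times\sym\to\sym$ is controlled by an $N$--function $M$ and its conjugate $M^*$, see Section~\ref{orlicz}. The following conditions hold for a.a.\ $x$ and all values of the other arguments.
\begin{description}
\item[S1.] $S$ is measurable in $x$, continuous in $(\vr,\theta,K)$, and $S(x,\vr,\theta,0)=0$.
\item[S2.] $S(x,\vr,\theta,K):K\ge c_c\{M(x,K)+M^*(x,S(x,\vr,\theta,K))\}$ with a constant $c_c\in(0,1)$.
\item[S3.] $[S(x,\vr,\theta,K_1)-S(x,\vr,\theta,K_2)]:[K_1-K_2]\ge0$.
\end{description}
The heat flux is given, for some $\beta\in\R$ and $\kappa_*,\kappa^*>0$, by
\begin{equation}\label{flux}
\qq=\kappa_0(\vr,\theta)\nabla\theta,\qquad \kappa_0\in C((0,\infty)^2),\qquad \kappa_*\theta^\beta\le\kappa_0(\vr,\theta)\le\kappa^*\theta^\beta .
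\end{equation}

These assumptions allow the stress to be anisotropic, to depend on $x$ in a merely measurable way and to grow faster than any power, as in models of rapidly thickening fluids. The natural function spaces are then not reflexive. This causes two difficulties for a sequence of approximate solutions. The limit velocity is not an obvious test function in the limit momentum equation. Moreover, the heat source $S^n:Du^n$ is a product of two weakly convergent sequences and is a priori bounded only in $L^1(Q)$.

\medskip

Frehse, M\'alek and R\r{u}\v{z}i\v{c}ka \cite{FMR} solved \eqref{PP} for stresses of power growth with exponent $p\ge11/5$. Isothermal flows with Musielak--Orlicz growth were treated in \cite{GS,GSW} for constant density and in \cite{W} for variable density. The result for the full system is due to Matejczyk and Wr\'oblewska-Kami\'nska \cite{MW}; the monograph \cite{CGSW} gives an account of the surrounding theory. We know of no proof of that result which takes a different route. The argument of \cite{MW} starts from three nested approximations and applies the Div--Curl lemma twice. It overcomes the first difficulty with the integration by parts formula of \cite{W}. After the stress has been identified by monotonicity, it overcomes the second with Young measures and biting convergence.

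\medskip

Our proof differs in three respects.
\begin{enumerate}
\item A time delay decouples the three equations, so there is only one sequence of approximate solutions.
\item The limit momentum equation is never tested. We work with the elementary identity \eqref{E} for $\int_\Omega\vr^n|u^n-v|^2$. The choice $v=0$ gives the energy estimate, and $v=u^n(s)$ gives compactness. A time average of an earlier approximation $u^m$ gives the upper bound on the dissipation and the initial condition. The compactness argument also applies to $e^{-\theta^n}$.
\item Monotonicity bounds the dissipation from below on every measurable set. Applied to a set and to its complement, this bound gives weak convergence of $S^n:Du^n$ in $L^1(Q)$. The stress is identified afterwards, pointwise.
\end{enumerate}

Each of these devices has a history. A retarded transport velocity appears in \cite{CKN}. Estimates of time increments for nonhomogeneous fluids go back to \cite{AKM} and are used for the velocity in \cite{W,MW}. Relative energies are the usual tool for weak--strong uniqueness, see e.g.\ \cite{Woz}. The time average is that of Landes \cite{Landes}; for its use in parabolic variational inequalities see \cite{BDM}. The lower bound on measurable sets is essentially a lemma of Zhikov and Pastukhova \cite{Z,ZP}, and the truncation behind it also underlies the monotonicity method of \cite{GSW}. The a priori bounds on the temperature are those of \cite{FMR,MW}. What we contribute is a way of combining these ideas which makes the heavier tools unnecessary.

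Section~\ref{pre} collects the auxiliary facts. Section~\ref{result} states the theorem and explains a misprint in one hypothesis of \cite{MW}. Section~\ref{proof} contains the proof, including the construction of the approximate solutions.

\section{Preliminaries}\label{pre}

\subsection{Notation}
Let $\V$ be the space of smooth, compactly supported, divergence-free vector fields on $\Omega$. Its closures in $L^2$ and $W^{1,p}$ are $H$ and $W^{1,p}_{0,\rm div}$. We write $(\cdot,\cdot)$ for the integral over $\Omega$ of a product, $\langle\cdot,\cdot\rangle$ for a duality pairing, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $p'=p/(p-1)$ and $Q_t=(0,t)\times\Omega$. The Nikolskii space $N^{1/2,2}(0,T;X)$ consists of those $z\in L^2(0,T;X)$ for which
\[
\sup_{0<h<T}\frac1h\int_0^{T-h}\|z(s+h)-z(s)\|_X^2\,ds<\infty .
\]
Constants $C$ do not depend on the approximation index $n$.

\subsection{$N$--functions}\label{orlicz}
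An \emph{$N$--function} is a Carath\'eodory function $M:\Omega\times\sym\to[0,\infty)$ such that, for a.a.\ $x$, the function $M(x,\cdot)$ is convex, even and zero only at $0$, and $M(x,K)/|K|$ tends to $0$ as $K\to0$ and to $\infty$ as $|K|\to\infty$. Its conjugate is $M^*(x,L)=\sup_K(K:L-M(x,K))$, so that
\[
|K:L|\le M(x,K)+M^*(x,L).
\]
The space $L_M(Q)$ consists of the measurable $K$ with $\int_QM(x,\lambda K)<\infty$ for some $\lambda>0$. We assume throughout that
\begin{align}
&M(x,K)\ge\underline c\,|K|^p-\widetilde C&&\text{with }\underline c>0,\ \widetilde C\ge0,\ p\ge\tfrac{11}5,\label{M1}\\
&M^*(x,2L)\le C M^*(x,L)+g_M(x)&&\text{with }g_M\in L^1(\Omega)\quad\text{(the $\Delta_2$--condition)},\label{M2}\\
&M(\cdot,K)\in L^1(\Omega)&&\text{for each }K\in\sym.\label{M3}
\end{align}
A convex function on a cube attains its maximum at a vertex. Hence $m_R(x)=\max_{|K|\le R}M(x,K)$ is integrable for every $R>0$, and
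\begin{equation}\label{mR}
R|L|\le m_R(x)+M^*(x,L).
\end{equation}
The functionals $\int_QM(x,\cdot)$ and $\int_QM^*(x,\cdot)$ are weakly lower semicontinuous on $L^1(Q)$, by convexity and Fatou's lemma. The next lemma is the only place where \eqref{M2} enters.

\begin{lemma}\label{pair}
Let $\int_QM^*(x,Y)<\infty$ and $\sup_j\int_QM(x,K^j)<\infty$. If $K^j\to K$ weakly (respectively strongly) in $L^1(Q)$, then $Y:K^j\to Y:K$ weakly (respectively strongly) in $L^1(Q)$.
\end{lemma}
\begin{proof}
The claim is clear for bounded $Y$. If $Z$ is any of $K,K^1,K^2,\dots$, then
\[
\int_{\{|Y|>k\}}|Y:Z|\le 2^{-i}C+2^{-i}\int_{\{|Y|>k\}}M^*(x,2^iY),
\]
and $M^*(x,2^iY)$ is integrable by \eqref{M2}. Choosing $i$ and then $k$ large makes the right-hand side arbitrarily small, uniformly in $Z$. This reduces the claim to bounded $Y$.
\end{proof}

\subsection{Compactness and linear equations}

\begin{lemma}\label{comp}
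Let $z^n$ be bounded in $L^2(0,T;W^{1,2}(\Omega))$ and let $G^n\ge0$ be bounded in $L^1(0,T)$. Suppose that
\begin{equation}\label{incr}
\|z^n(t)-z^n(s)\|_2^2\le C\int_s^t\big(G^n(t')+G^n(s)\big)\,dt'\qquad\text{for a.a.\ $s$ and all $t\in(s,T)$.}
\end{equation}
Then $z^n$ is bounded in $N^{1/2,2}(0,T;L^2(\Omega))$ and relatively compact in $L^2(Q)$.
\end{lemma}
\begin{proof}
Put $t=s+h$ and integrate in $s$. The right-hand side becomes at most $2Ch\int_0^TG^n$. A bounded subset of $L^2(0,T;W^{1,2})$ whose time increments tend to zero uniformly in $L^2$ is relatively compact in $L^2(Q)$, by the Kolmogorov--Riesz criterion \cite[Theorem 3]{Simon}.
\end{proof}

We quote two classical results on linear equations. The first is due to DiPerna and Lions \cite[Section II]{DL}, applied after extension by zero outside $\Omega$.

\begin{lemma}\label{transport}
Let $u\in L^2(0,T;W^{1,2}_{0,\rm div})$, $\vr\in L^\infty(Q)$ and $\vr_0\in L^\infty(\Omega)$ satisfy
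\begin{equation}\label{wt}
\int_Q\vr\,(\partial_tz+u\cdot\nabla z)+(\vr_0,z(0))=0\qquad\text{for all }z\in C_c^\infty([0,T)\times\R^3).
\end{equation}
Then $\vr\in C([0,T];L^q(\Omega))$ for $1\le q<\infty$, $\vr(0)=\vr_0$, and $\|\vr(t)\|_2=\|\vr_0\|_2$ for all $t$.
\end{lemma}

For a bounded interval $I=(t_0,t_1)$ put $\W(I)=L^2(I;W^{1,2}(\Omega))\cap W^{1,2}(I;W^{1,2}(\Omega)^*)$. Smooth functions are dense in $\W(I)$, which embeds continuously in $C(\bar I;L^2(\Omega))$ and compactly in $L^2(I\times\Omega)$. The second result is the theorem of J.-L.~Lions \cite[Chapter 3]{LM}.

\begin{lemma}\label{parab}
Let $B(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $W^{1,2}(\Omega)$, measurable in $t\in I$, such that $B(t;\phi,\phi)\ge c\|\nabla\phi\|_2^2-C\|\phi\|_2^2$ with $c>0$. Given $g\in L^2(I\times\Omega)$ and $\theta(t_0)\in L^2(\Omega)$, exactly one $\theta\in\W(I)$ satisfies $\langle\partial_t\theta,\phi\rangle+B(t;\theta,\phi)=(g,\phi)$ for a.a.\ $t$ and all $\phi\in W^{1,2}(\Omega)$. Its norm is bounded in terms of these constants and the norms of the data.
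\end{lemma}

\section{Main result}\label{result}

We use the notion of solution of \cite[Definition 3.1]{MW}.

\begin{definition}\label{def}
Let $r=5p/(5p-3)$ and write $S=S(x,\vr,\theta,Du)$. A triple $(\vr,u,\theta)$ is a \emph{weak solution} of \eqref{PP} if the following conditions hold.
\begin{enumerate}
\item[(a)] $\vr_*\le\vr\le\vr^*$, $\vr\in C([0,T];L^q(\Omega))$ for $1\le q<\infty$, $\vr(0)=\vr_0$, $\partial_t\vr\in L^{5p/3}(0,T;W^{1,r}(\Omega)^*)$, and
\[
\int_0^T\langle\partial_t\vr,z\rangle-(\vr u,\nabla z)\,dt=0\qquad\text{for all }z\in L^r(0,T;W^{1,r}(\Omega)).
\]
\item[(b)] $u\in L^\infty(0,T;H)\cap L^p(0,T;W^{1,p}_{0,\rm div})\cap N^{1/2,2}(0,T;H)$, $Du\in L_M(Q)$, $(\vr u,\psi)\in C([0,T])$ for $\psi\in H$, $\|u(t)-u_0\|_2\to0$ as $t\to0^+$, and
\[
\int_Q-\vr u\cdot\partial_t\varphi-\vr u\otimes u:\nabla\varphi+S:D\varphi=\int_Q\vr f\cdot\varphi+(\vr_0u_0,\varphi(0))
\]
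for all $\varphi\in\mathcal D((-\infty,T);\V)$.
\item[(c)] $\theta\ge\theta_*$, $\theta\in L^\infty(0,T;L^1(\Omega))$, $\theta^{(\beta-\lambda+1)/2}\in L^2(0,T;W^{1,2}(\Omega))$ for $\lambda\in(0,1)$, and $(\vr\theta(t),\phi)\to(\vr_0\theta_0,\phi)$ as $t\to0^+$ for $\phi\in L^\infty(\Omega)$. For $q$ large enough, $\partial_t(\vr\theta)\in L^1(0,T;W^{1,q}(\Omega)^*)$ and
\[
\int_0^T\langle\partial_t(\vr\theta),z\rangle-(\vr\theta u-\qq,\nabla z)\,dt=\int_Q(S:Du)\,z\qquad\text{for all }z\in L^\infty(0,T;W^{1,q}(\Omega)).
\]
\end{enumerate}
The gradient in $\qq=\kappa_0(\vr,\theta)\nabla\theta$ is defined by the chain rule from the nonzero powers of $\theta$ in (c).
\end{definition}

\begin{theorem}\label{main}
Let the $N$--function $M$ satisfy \eqref{M1}--\eqref{M3}, let $S$ satisfy {\bf S1--S3}, and let \eqref{flux} hold with
\begin{equation}\label{beta}
\beta>-\min\Big\{\frac23,\frac{3p-5}{3p-3}\Big\},\qquad\text{that is,}\qquad\beta+1>\max\Big\{\frac13,\frac2{3p-3}\Big\}.
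\end{equation}
Then \eqref{PP} has a weak solution for all $u_0\in H$, $f\in L^{p'}(Q)^3$ and $\vr_0,\theta_0$ as in \eqref{data}. This solution also satisfies $u\in C([0,T];H)$, and $\vr\theta$ is weakly continuous from $[0,T]$ to $L^1(\Omega)$.
\end{theorem}

\begin{remark}
In place of \eqref{M3}, Theorem 3.1 of the arXiv version of \cite{MW} lists the condition $\lim_{|L|\to\infty}\sup_xM^*(x,L)/|L|=\infty$. The supremum is a misprint for an infimum: the proof there uses uniformity in $x$ to show that bounded strains give bounded stresses. With the infimum, for each $K$ there is $R$ such that $M^*(x,L)\ge|K||L|$ whenever $|L|\ge R$. Then $M(x,K)=M^{**}(x,K)\le R|K|$, so \eqref{M3} holds. Condition \eqref{M3} is also built into \cite[Section 2.2]{MW}, where bounded functions have finite modular. Thus Theorem~\ref{main} contains the theorem of \cite{MW}.

With the supremum alone the statement would be false. Let $a:\R\to[1,\infty)$ be measurable and integrable on no interval. Then $M=a(x_1)|K|^p/p$ and $S=a(x_1)|K|^{p-2}K$ satisfy the printed hypotheses. Take $v\in W^{1,p}_{0,\rm div}$ with $\int_\Omega a(x_1)|Dv|^p<\infty$ and extend it by zero. For $j=2,3$, Poincar\'e's inequality in $x_j$ gives $\int_\R a(x_1)\|v_j(x_1,\cdot)\|_{L^p(\R^2)}^p\,dx_1<\infty$. The norm is continuous in $x_1$, so it vanishes. Now $\Div v=0$ gives $v=0$. Hence no weak solution exists when $u_0\ne0$.
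\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The approximate problem}

Choose finite-dimensional spaces $V_1\subset V_2\subset\dots\subset\V$ whose union is dense in $\V$ for the $C^1$ norm. Choose $u_0^n\in V_n$ and $\vr_0^n\in C^\infty(\overline\Omega)$, with $\vr_*\le\vr_0^n\le\vr^*$, converging in $L^2$ to $u_0$ and $\vr_0$. Put $\theta_0^n=\min\{\theta_0,n\theta_*\}$ and $\tau=T/n$. We seek a Lipschitz function $\vr^n$, a field $u^n\in W^{1,1}(0,T;V_n)$ and $\theta^n\in\W(0,T)$ which take these initial values and satisfy, for a.a.\ $t$,
\begin{align}
\partial_t\vr^n+b^n\cdot\nabla\vr^n&=0,\label{A1}\\
\big(\vr^n(\partial_tu^n+b^n\cdot\nabla u^n),w\big)+(S^n,Dw)&=(\vr^nf,w)&&\text{for all }w\in V_n,\label{A2}\\
\langle\partial_t\theta^n,\vr^n\phi\rangle+(\vr^nb^n\cdot\nabla\theta^n,\phi)+(\kappa^n\nabla\theta^n,\nabla\phi)&=(g^n,\phi)&&\text{for all }\phi\in W^{1,2}(\Omega).\label{A3}
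\end{align}
Here $b^n$ and $\vartheta^n$ are the delayed velocity and temperature,
\[
(b^n,\vartheta^n)(t)=(u^n,\theta^n)(t-\tau)\ \text{ for }t>\tau,\qquad (b^n,\vartheta^n)(t)=(0,\theta_*)\ \text{ for }t\le\tau,
\]
and
\[
S^n=S(x,\vr^n,\vartheta^n,Du^n),\qquad\kappa^n=\kappa_0(\vr^n,\theta^n),\qquad g^n=\min\{S^n:Du^n,n\}\ge0 .
\]

We first record two identities, valid on any time interval on which the relevant equations hold. By \eqref{A1},
\begin{equation}\label{Rey}
\frac d{dt}\int_\Omega\vr^ny=\int_\Omega\vr^n(\partial_ty+b^n\cdot\nabla y)\qquad\text{for $y$ of class $W^{1,1}$ in $(t,x)$.}
\end{equation}
Let $v\in W^{1,1}(0,T;V_n)$. Taking $y=\frac12|u^n-v|^2$, and $w=u^n-v$ in \eqref{A2}, we obtain the \emph{relative energy identity}
\begin{equation}\label{E}
\frac12\frac d{dt}\int_\Omega\vr^n|u^n-v|^2+(S^n,Du^n)=(S^n,Dv)+\big(\vr^n(f-\partial_tv-b^n\cdot\nabla v),u^n-v\big).
\end{equation}
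Next let $F\in C^2(\R)$ have bounded second derivative and let $\phi\in C^1(\overline\Omega)$. By density of smooth functions in $\W$, formula \eqref{Rey} holds for $y=F(\theta^n)\phi$, with the time derivative read as a duality pairing. Testing \eqref{A3} with $F'(\theta^n)\phi$ then gives
\begin{equation}\label{R}
\begin{split}
\frac d{dt}\int_\Omega\vr^nF(\theta^n)\phi&+\int_\Omega\kappa^nF''(\theta^n)|\nabla\theta^n|^2\phi\\
&=\big(\vr^nF(\theta^n)b^n-\kappa^nF'(\theta^n)\nabla\theta^n,\nabla\phi\big)+\big(g^nF'(\theta^n),\phi\big).
\end{split}
\end{equation}
This computation applies to arbitrary bounded $\kappa^n$ and $g^n$. If $\theta^n$ takes values in a compact subset of $(0,\infty)$, then \eqref{R} holds for every $F\in C^2(0,\infty)$ and, by approximation, for every $\phi\in W^{1,2}\cap L^\infty(\Omega)$.

\begin{lemma}
Problem \eqref{A1}--\eqref{A3} has a solution with $\vr_*\le\vr^n\le\vr^*$, $\|\vr^n(t)\|_2=\|\vr^n_0\|_2$ and $\theta_*\le\theta^n\in L^\infty(Q)$.
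\end{lemma}
\begin{proof}
Suppose that the solution is known up to time $t_0=k\tau$, where $0\le k<n$. Then $b^n$ and $\vartheta^n$ are known on $I=(t_0,t_0+\tau)$, and we solve the three equations on $I$ in turn.

\emph{Density.} The flow of $b^n$ is $C^1$ on $\bar I\times\overline\Omega$ and consists of measure-preserving diffeomorphisms of $\overline\Omega$. Transporting $\vr^n(t_0)$ along it solves \eqref{A1} and preserves the bounds and the $L^2$ norm.

\emph{Velocity.} By {\bf S2},
\[
c_cM^*(x,S)\le S:K\le\tfrac{c_c}2\{M^*(x,S)+M(x,2K/c_c)\}.
\]
With \eqref{mR} this gives $|S(x,\vr,\theta,K)|\le m_1(x)+m_{2R/c_c}(x)$ for $|K|\le R$. So \eqref{A2} is a system of ordinary differential equations with a continuous, positive definite mass matrix, and Carath\'eodory's theorem provides a local solution. The energy estimate \eqref{energy} below uses only \eqref{E}, and it extends this solution to $\bar I$.

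\emph{Temperature.} Let $L=\|\theta^n(t_0)\|_\infty$ and
\[
\mathcal K=\{\eta\in L^2(I\times\Omega):\ \theta_*\le\eta\le L+n\tau/\vr_*\}.
\]
For $\eta\in\mathcal K$ consider \eqref{A3} with $\kappa_0(\vr^n,\eta)$ in place of $\kappa^n$. This coefficient lies between two positive constants independent of $\eta$. After replacing $\phi$ by $\phi/\vr^n$, Lemma~\ref{parab} gives a unique solution $\theta$ with initial value $\theta^n(t_0)$, bounded in $\W(I)$ independently of $\eta$.

Use \eqref{R} with $\phi=1$ and a convex nonincreasing $F\ge0$ that vanishes exactly on $[\theta_*,\infty)$. Since the source is nonnegative, $\theta\ge\theta_*$. The same argument applies to $\theta_*+L+n(t-t_0)/\vr_*-\theta$, which solves the linear equation with source $n\vr^n/\vr_*-g^n\ge0$. Hence $\theta\in\mathcal K$.

The map $\eta\mapsto\theta$ has relatively compact range in $\mathcal K$. It is continuous: if $\eta_j\to\eta$, the coefficients converge boundedly in measure, so every weak limit in $\W(I)$ of the solutions is the unique solution for $\eta$. Schauder's theorem gives a fixed point, which is $\theta^n$.
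\end{proof}

\subsection{Uniform estimates}

\emph{Velocity.} Take $v=0$ in \eqref{E}. By \eqref{M1} and the inequalities of Korn, Poincar\'e and Young,
\[
(\vr^nf,u^n)\le\frac{c_c}2\int_\Omega M(x,Du^n)+C\big(1+\|f\|_{p'}^{p'}\big).
\]
Together with {\bf S2} this yields
\begin{equation}\label{energy}
\sup_t\|u^n(t)\|_2^2+\int_Q\big(|\nabla u^n|^p+M(x,Du^n)+M^*(x,S^n)+S^n:Du^n\big)\le C.
\end{equation}
By the Gagliardo--Nirenberg inequality, $u^n$ and $b^n$ are bounded in $L^{5p/3}(Q)$. They are therefore bounded in $L^{2p'}(Q)$, because $p\ge11/5$ means $2p'\le5p/3$.

Now fix $s$ and take the time-independent field $v=u^n(s)$ in \eqref{E}. Young's inequality, with exponents $2p',p,2p'$ in the convective term, gives
\[
\frac d{dt}\int_\Omega\vr^n(t)|u^n(t)-u^n(s)|^2\le G^n(t)+G^n(s),
\]
where
\[
G^n=C\int_\Omega\big(M(x,Du^n)+M^*(x,S^n)+|f|^{p'}+|\nabla u^n|^p+|u^n|^{2p'}+|b^n|^{2p'}\big)
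\]
is bounded in $L^1(0,T)$. Integrating from $s$ to $t$ and using $\vr^n\ge\vr_*$, we see that Lemma~\ref{comp} applies to $u^n$.

\medskip

\emph{Temperature.} Take $\phi=1$ in \eqref{R}. The choice $F(\theta)=\theta$ bounds $\theta^n$ in $L^\infty(0,T;L^1)$. For $\lambda>0$ choose next $F(\theta)=-\int_{\theta_*}^\theta s^{-\lambda}ds$. Then $F'\le0$, $F''=\lambda\theta^{-\lambda-1}$ and $|F(\theta)|\le\theta_*^{-\lambda}\theta$ for $\theta\ge\theta_*$. Writing $\sigma=\beta+1-\lambda$, we obtain
\begin{equation}\label{T1}
\sup_t\|\theta^n(t)\|_1\le C,\qquad\int_Q(\theta^n)^{\sigma-2}|\nabla\theta^n|^2\le C(\sigma)\quad\text{for every }\sigma<\beta+1.
\end{equation}
At each time, $\theta_*\le\theta^n\le C$ on at least half of $\Omega$. So Poincar\'e's inequality shows that
\begin{equation}\label{T2}
(\theta^n)^{\sigma/2}\ \text{ is bounded in }L^2(0,T;W^{1,2}(\Omega))\quad\text{for every }\sigma<\beta+1.
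\end{equation}
For $\frac13<\sigma<\beta+1$, the inequalities of Sobolev and H\"older now give
\begin{equation}\label{T3}
\int_0^T\|\theta^n\|_{3\sigma}^\sigma\le C(\sigma),\qquad\int_Q(\theta^n)^{\sigma+2/3}\le\int_0^T\|\theta^n\|_{3\sigma}^\sigma\|\theta^n\|_1^{2/3}\le C(\sigma).
\end{equation}

To bound the convective flux, use \eqref{beta} to choose $p_0\in[\frac{11}5,3)$ with $p_0\le p$, and $\sigma\in(\frac13,1)$, such that $\frac2{3p_0-3}<\sigma<\beta+1$. For $\alpha\in(0,1)$ and $\frac1l=1-\alpha(\sigma-\frac13)$ we have $\|\theta^n\|_l\le\|\theta^n\|_1^{1-\alpha\sigma}\|\theta^n\|_{3\sigma}^{\alpha\sigma}$. Thus $\theta^n$ is bounded in $L^{1/\alpha}(0,T;L^l)$, while $b^n$ is bounded in $L^{p_0}(0,T;L^{3p_0/(3-p_0)})$. The inequality $\sigma>\frac2{3p_0-3}$ is equivalent to $(1-\frac1{p_0})(\sigma-\frac13)>\frac{3-p_0}{3p_0}$. For $\alpha$ slightly below $1-\frac1{p_0}$ we therefore have both $\alpha+\frac1{p_0}<1$ and $\frac1l+\frac{3-p_0}{3p_0}<1$. Hence
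\begin{equation}\label{T4}
\theta^nb^n\ \text{ is bounded in }L^\gamma(Q)\text{ for some }\gamma>1.
\end{equation}

Finally we estimate the time increments of $z^n=e^{-\theta^n}$. By \eqref{T1} with $\sigma=0$, the functions
\[
G^n=\int_\Omega\big(|b^n|^2+g^n+|\nabla\log\theta^n|^2\big)
\]
are bounded in $L^1(0,T)$, and $z^n$ is bounded in $L^2(0,T;W^{1,2})$. Fix $s$ with $\theta^n(s)\in W^{1,2}(\Omega)$ and expand the square in $\int_\Omega\vr^n(t)(z^n(t)-z^n(s))^2$. The three terms are multiples of $\int_\Omega\vr^nF(\theta^n)\phi$ with
\[
F(\theta)=e^{-j\theta},\qquad\phi=e^{-(2-j)\theta^n(s)},\qquad j=0,1,2.
\]
On $[\theta_*,\infty)$ the functions $F$, $F'$, $\theta^{\beta+1}F'$ and $\theta^{\beta+2}F''$ are bounded. Also $|\phi|\le1$ and $|\nabla\phi|\le C|\nabla\log\theta^n(s)|$. So by \eqref{R} the $t$-derivative of each term is at most $C(G^n(t)+G^n(s))$ in absolute value. This proves \eqref{incr}, and Lemma~\ref{comp} applies to $z^n$.

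\subsection{Weak limits and strong convergence}\label{limits}

We pass to subsequences without relabelling. By \eqref{mR} and \eqref{energy}, $\int_E|S^n|\le R^{-1}(\int_Em_R+C)$ for all measurable $E\subset Q$ and $R>0$. Thus $S^n$ is uniformly integrable, and we may assume that
\[
S^n\weak\Sb\ \text{ in }L^1(Q),\qquad u^n\weak u\ \text{ in }L^p(0,T;W^{1,p}_{0,\rm div}),\qquad\vr^n\overset*\weak\vr\ \text{ in }L^\infty(Q).
\]
The bounds pass to the limit. In particular $\vr_*\le\vr\le\vr^*$,
\[
u\in L^\infty(0,T;H)\cap L^{5p/3}(Q)\cap N^{1/2,2}(0,T;H),\qquad\int_Q\big(M(x,Du)+M^*(x,\Sb)\big)<\infty,
\]
and so $\Sb:Du\in L^1(Q)$.

By Lemma~\ref{comp}, $u^n\to u$ in $L^2(Q)$, and by interpolation in $L^p(Q)$. We may assume that $u^n(t)\to u(t)$ in $H$ for a.a.\ $t$. The same lemma lets us assume that $e^{-\theta^n}$ converges a.e. Hence $\theta^n\to\theta$ a.e.\ for some $\theta\ge\theta_*$, and $\theta\in L^\infty(0,T;L^1)$ by Fatou's lemma. By \eqref{T3}, $\theta^n\to\theta$ in $L^1(Q)$. Continuity of translations then gives $b^n\to u$ in $L^2(Q)$ and $\vartheta^n\to\theta$ in $L^1(Q)$.

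We can now pass to the limit in the weak form of \eqref{A1} and obtain \eqref{wt}. Lemma~\ref{transport} and the bound $\vr u\in L^{5p/3}(Q)$ give Definition~\ref{def}(a). Moreover
\[
\|\vr^n\|^2_{L^2(Q)}=T\|\vr_0^n\|_2^2\to T\|\vr_0\|_2^2=\|\vr\|_{L^2(Q)}^2,
\]
so $\vr^n\to\vr$ in $L^2(Q)$. We may therefore assume that
\begin{equation}\label{ae}
(\vr^n,u^n,b^n,\theta^n,\vartheta^n)\to(\vr,u,u,\theta,\theta)\quad\text{a.e.\ in }Q.
\end{equation}

By \eqref{T2}, $(\theta^n)^{\sigma/2}\weak\theta^{\sigma/2}$ in $L^2(0,T;W^{1,2})$ for all $\sigma<\beta+1$. Take $\sigma=\beta+\frac23>0$ and write
\[
\kappa^n\nabla\theta^n=a^n\nabla(\theta^n)^{\sigma/2},\qquad a^n=\tfrac2\sigma\kappa^n(\theta^n)^{1-\sigma/2},\qquad|a^n|^2\le C(\theta^n)^{\beta+4/3}.
\]
Estimate \eqref{T3} controls all powers of $\theta^n$ below $\beta+\frac53$. So $a^n$ is bounded in $L^{2+\delta}(Q)$ for some $\delta>0$, and by \eqref{ae} it converges in $L^2(Q)$. Combining this with \eqref{T4}, and decreasing $\gamma>1$ if necessary, we get
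\begin{equation}\label{fluxlim}
\vr^n\theta^nb^n-\kappa^n\nabla\theta^n\weak\vr\theta u-\kappa_0(\vr,\theta)\nabla\theta\quad\text{in }L^\gamma(Q).
\end{equation}

\subsection{Upper bound on the dissipation}

Fix $w\in V_k$ for some $k$. For $h>0$ and a field $y$ on $Q$ define the time average
\[
y_h(t)=e^{-t/h}w+\frac1h\int_0^te^{-(t-s)/h}y(s)\,ds,\qquad\text{so that}\qquad\partial_ty_h=\frac{y-y_h}h,\quad y_h(0)=w.
\]
The weights have total mass one and $M$ does not depend on $t$. Hence Jensen's inequality gives
\begin{equation}\label{jensen}
\int_QM(x,Dy_h)\le h\int_\Omega M(x,Dw)+\int_QM(x,Dy).
\end{equation}

\begin{lemma}\label{key}
There are numbers $\varepsilon_w(h)$, tending to $0$ as $h\to0$, such that for all $t\in[0,T]$
\begin{equation}\label{keyineq}
\limsup_{n\to\infty}\Big(\frac{\vr_*}2\|u^n(t)-u_h(t)\|_2^2+\int_{Q_t}S^n:Du^n\Big)\le\int_{Q_t}\Sb:Du+\frac{\vr^*}2\|u_0-w\|_2^2+\varepsilon_w(h).
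\end{equation}
\end{lemma}
\begin{proof}
Fix $m\ge k$ and put $v=(u^m)_h\in C^1([0,T];V_m)$. This field is admissible in \eqref{E} for all $n\ge m$, and $v,\nabla v,\partial_tv$ are bounded. Integrate \eqref{E} over $(0,t)$ and let $n\to\infty$. By Section~\ref{limits},
\begin{equation}\label{step}
\begin{split}
\limsup_{n\to\infty}\Big(\frac{\vr_*}2\|u^n(t)-v(t)\|_2^2&+\int_{Q_t}S^n:Du^n\Big)\le\frac{\vr^*}2\|u_0-w\|_2^2\\
&+\int_{Q_t}\Sb:Dv+\int_{Q_t}\vr\,(f-\partial_tv-u\cdot\nabla v)\cdot(u-v).
\end{split}
\end{equation}

Next let $m\to\infty$ with $h$ fixed. Then $v\to u_h$ in $C([0,T];L^p)$ and $\partial_tv\to(u-u_h)/h$ in $L^2(Q)$. Also $v$ stays bounded in $L^\infty(0,T;W^{1,p})\subset L^\infty(0,T;L^6)$. Hence $\nabla v\weak\nabla u_h$ in $L^p(Q)$ and, since $2p'<6$, $v\to u_h$ in $L^{2p'}(Q)$. These facts handle every term of \eqref{step} except the one containing $\Sb$, which converges by \eqref{jensen} and Lemma~\ref{pair}. So \eqref{step} holds with $v=u_h$.

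For this $v$ the term with the time derivative equals $-\frac1h\int_{Q_t}\vr|u-u_h|^2\le0$. Dropping it, we obtain \eqref{keyineq} with
\[
\varepsilon_w(h)=\int_Q|\Sb:(Du_h-Du)|+\vr^*\int_Q\big(|f|+|u||\nabla u_h|\big)|u-u_h|.
\]
The exponential kernels form an approximate identity, so $u_h\to u$ in $L^p(0,T;W^{1,p})\cap L^{2p'}(Q)$ as $h\to0$. The second integral therefore tends to $0$ by H\"older's inequality. The first does so by \eqref{jensen} and Lemma~\ref{pair}.
\end{proof}

Take $t=T$ and $w=u_0^k$ in \eqref{keyineq}. Letting $h\to0$ and then $k\to\infty$ gives
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\int_QS^n:Du^n\le\int_Q\Sb:Du .
\end{equation}

\subsection{Monotonicity method and convergence of $S^n:Du^n$}

\begin{lemma}\label{mono}
We have $S^n:Du^n\weak\Sb:Du$ in $L^1(Q)$, and $\Sb=S(x,\vr,\theta,Du)$ a.e.\ in $Q$.
\end{lemma}
\begin{proof}
For measurable $W:Q\to\sym$ write $A^n(W)=S(x,\vr^n,\vartheta^n,W)$ and $A(W)=S(x,\vr,\theta,W)$. By {\bf S1} and \eqref{ae}, $A^n(W)\to A(W)$ a.e. So the sets
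\[
E_k(W)=\Big\{|W|+\sup_n|A^n(W)|\le k\Big\}
\]
increase to $Q$ up to a null set, and $A^n(W)\to A(W)$ in $L^{p'}(E_k(W))$. Condition {\bf S3} says that $S^n:Du^n\ge S^n:W+A^n(W):(Du^n-W)$. Therefore
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\int_ES^n:Du^n\ge\int_E\big(\Sb:W+A(W):(Du-W)\big)\qquad\text{for measurable }E\subset E_k(W).
\end{equation}

Let $E\subset Q$ be any measurable set. Apply \eqref{liminf} with $W=Du$ on $E\cap E_k(Du)$ and let $k\to\infty$. Since $S^n:Du^n\ge0$ and $\Sb:Du\in L^1(Q)$,
\[
\liminf_{n\to\infty}\int_ES^n:Du^n\ge\int_E\Sb:Du .
\]
The same inequality holds for $Q\setminus E$. In view of \eqref{limsup}, it follows that $\int_ES^n:Du^n\to\int_E\Sb:Du$. The sequence is bounded in $L^1(Q)$ and simple functions are dense in $L^\infty(Q)$, so the first claim is proved.

Now take a constant matrix $W$ in \eqref{liminf}. The left-hand side equals $\int_E\Sb:Du$, and $E$ and $k$ are arbitrary. Hence
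\[
(\Sb-A(W)):(Du-W)\ge0\quad\text{a.e.\ in }Q.
\]
Outside one null set this holds for all rational $W$, and then for all $W\in\sym$ by continuity. At each remaining point put $W=Du-\epsilon L$, divide by $\epsilon>0$ and let $\epsilon\to0$. We get $(\Sb-A(Du)):L\ge0$ for all $L\in\sym$, which is the second claim.
\end{proof}

\subsection{The limit equations and the initial conditions}

\emph{Velocity.} By Lemma~\ref{mono} the dissipation terms in \eqref{keyineq} cancel, and we are left with
\[
\vr_*\|u-u_h\|^2_{L^\infty(0,T;H)}\le\vr^*\|u_0-w\|_2^2+2\varepsilon_w(h).
\]
Choose $w=u_0^k$, and $h$ so small that $\varepsilon_w(h)\le1/k$. Then $u$ is the limit in $L^\infty(0,T;H)$ of continuous functions whose initial values tend to $u_0$. Thus $u\in C([0,T];H)$ and $u(0)=u_0$. Together with (a), this gives $(\vr u,\psi)\in C([0,T])$ for $\psi\in H$.

For $w\in V_k$, combine \eqref{A2} with \eqref{Rey} for $y=u^n\cdot w$, integrate in time and let $n\to\infty$. We obtain
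\[
(\vr u(t),w)=(\vr_0u_0,w)+\int_{Q_t}\big(\vr u\otimes u:\nabla w-S(x,\vr,\theta,Du):Dw+\vr f\cdot w\big).
\]
By density in $C^1$ this holds for all $w\in\V$. Taking $w=\partial_t\varphi(t)$, integrating in $t$ and using Fubini's theorem gives the momentum equation. Definition~\ref{def}(b) is verified.

\medskip

\emph{Temperature.} By Lemma~\ref{mono} and the Dunford--Pettis theorem, $S^n:Du^n$ is uniformly integrable. Hence so is $g^n$, and $g^n-S^n:Du^n\to0$ in $L^1(Q)$. Therefore $g^n\weak g:=S(x,\vr,\theta,Du):Du$ in $L^1(Q)$.

Use \eqref{R} with $\phi=1$ and a convex $F$ such that $F=0$ on $(-\infty,k]$ and $F'=1$ on $[k+1,\infty)$. This gives
\[
\vr_*\int_\Omega(\theta^n(t)-k-1)_+\le\vr^*\int_\Omega(\theta_0-k)_++\int_{\{\theta^n>k\}}g^n .
\]
Since $|\{\theta^n>k\}|\le C/k$, the right-hand side tends to $0$ as $k\to\infty$, uniformly in $n$. So all the functions $\vr^n\theta^n(t)$, for $n\ge1$ and $t\in[0,T]$, lie in one weakly compact subset of $L^1(\Omega)$. On this set weak convergence can be checked with test functions $\phi\in C^1(\overline\Omega)$.

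Now integrate \eqref{R} with $F(\theta)=\theta$ over $(0,t)$ and use \eqref{fluxlim}. It follows that for every $t$ the sequence $\vr^n\theta^n(t)$ has a weak limit $e(t)$ in that compact set, and
\begin{equation}\label{heat}
(e(t),\phi)=(\vr_0\theta_0,\phi)+\int_{Q_t}\big((\vr\theta u-\qq)\cdot\nabla\phi+g\phi\big)\qquad\text{for }\phi\in C^1(\overline\Omega).
\end{equation}
Thus $e$ is weakly continuous in $L^1(\Omega)$ and $e(0)=\vr_0\theta_0$. Since $\vr^n\theta^n\to\vr\theta$ in $L^1(Q)$, we have $e(t)=\vr\theta(t)$ for all $t$, after changing $\theta$ on a null set of times.

Finally, let $q>\max\{3,\gamma'\}$. The functional $\phi\mapsto(\vr\theta u-\qq,\nabla\phi)+(g,\phi)$ belongs to $L^1(0,T;W^{1,q}(\Omega)^*)$, and \eqref{heat} says that it equals $\partial_t(\vr\theta)$. This is the energy equation. The remaining properties in Definition~\ref{def}(c) were obtained in Section~\ref{limits}, so Theorem~\ref{main} is proved. \qed

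\end{document}
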